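\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Wd}{\mathcal{W}}
\newcommand{\EU}{\mathrm{EUCP}}
\newcommand{\spec}{\mathrm{sp}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{example}[proposition]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Traces, projections and commutators]{Simple nuclear C*-algebras without traces, projections or invertible commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


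\begin{abstract}
For every $n$ we construct a simple, separable, unital, nuclear C*-algebra $A_n$ without tracial states in which any $n$ elements have a common eigenvector in some representation. For $n\geq 2$, zero therefore belongs to the spectrum, and so to the numerical range, of every commutator. This answers a question of Archbold, Gogi\'c and Robert. The same algebras have no projections other than $0$ and $1$. In fact, $M_n(A_n)$ has at most $n$ pairwise orthogonal non-zero projections, whereas $M_{n+1}(A_n)$ is properly infinite. They have the Dixmier property, but the number of terms needed in the averaging is unbounded, even if all unital completely positive elementary operators are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra. The \emph{Dixmier set} $D_A(a)$ of an element $a\in A$ is the closed convex hull of its unitary orbit, and its \emph{numerical range} is
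\[
W_A(a)=\{\omega(a):\omega\text{ is a state on }A\}.
\]
Following Archbold, Gogi\'c and Robert \cite{AGR}, we say that $a$ is a \emph{Dixmier element} if $D_A(a)$ meets the centre $Z(A)$. The algebra has the \emph{Dixmier property} if all its elements are Dixmier elements. For simple $A$, this happens exactly when there is at most one tracial state \cite{HZ}.

There are two obstructions to averaging an element to zero: its values on tracial states, and its numerical ranges in simple quotients \cite[Theorem~4.4]{ART}. For a commutator $[a,b]=ab-ba$ the first obstruction is absent, and the second can only occur in a simple quotient without tracial states. In such a quotient every element is a finite sum of commutators, by a theorem of Pop \cite{Pop}. One might therefore expect to find a single commutator there whose numerical range misses zero, as one does in the Calkin algebra \cite[Example~3.13]{AGR}. It is asked in \cite[Problem~3.14]{AGR} whether this can fail, that is, whether some simple unital $C^*$-algebra $A$ without tracial states satisfies $0\in W_A([a,b])$ for all $a,b\in A$. A non-simple example was given by Robert in \cite[Example~3.11]{RLie}. Strong restrictions on commutators in simple $C^*$-algebras have been obtained in \cite{RNuc,BJR}, but those algebras are AH and so have tracial states.

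A similar question arises for projections. By a theorem of Blackadar and Cuntz \cite{BC}, a simple unital $C^*$-algebra without quasitraces has infinite projections in its matrix algebras. R\o rdam showed in \cite{Ror} that the algebra itself can nevertheless be finite, even in the nuclear case. Ma and Zheng \cite{MZ} have recently found a simple nuclear $C^*$-algebra that is not purely infinite although all its non-zero projections are infinite. On the other hand, the classical simple unital projectionless $C^*$-algebras \cite{Bla,PV,JS} all have tracial states. It is natural to ask whether a simple unital nuclear $C^*$-algebra without tracial states must at least contain one non-trivial projection.

In this paper we settle both questions with one construction. For each $n\geq 1$ we define a simple, separable, unital, nuclear $C^*$-algebra $A_n$ in the UCT class such that $M_{n+1}(A_n)$ is properly infinite (Theorem \ref{thm:simple}). In particular, $A_n$ has no tracial states. Our first main result, Theorem \ref{thm:eigen}, says that any $n$ elements of $A_n$ have a common eigenvector in some representation. Thus every unital $C^*$-subalgebra generated by $n$ selfadjoint elements has a character, and no sum of at most $n/2$ commutators is invertible. The case $n=2$ solves \cite[Problem~3.14]{AGR}. Our second main result, Theorem \ref{thm:proj}, says that $M_n(A_n)$, like $M_n(\C)$, has at most $n$ pairwise orthogonal non-zero projections. Hence $A_n$ is projectionless, and $M_{n+1}(A_n)$ is a simple, nuclear, properly infinite $C^*$-algebra with a minimal projection.

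The algebras $A_n$ have the Dixmier property, but they fail its uniform version from \cite{ART} in a strong way. For each $m$, there is a positive contraction whose spectrum remains equal to $[0,1]$ under every unital completely positive elementary operator with $m$ terms (Theorem \ref{thm:slow}). As a consequence, the ultrapowers of $A_n$ are not even weakly central. We have not been able to decide whether the uniform Dixmier property fails for all simple unital $C^*$-algebras that are neither stably finite nor purely infinite.

Our construction owes much to \cite{Ror}, and through it to Villadsen's use of Euler classes \cite{Vil}. We take from \cite[Section~5]{Ror} the self-maps of an infinite product of spheres that freeze finitely many coordinates, together with the line bundles that compensate for the freezing. We assemble them into a Toeplitz--Pimsner algebra \cite{Pim}; such algebras were used by Kumjian \cite{Kum} to produce simple purely infinite examples. The vacuum vector supplies the common eigenvector, by the same kind of obstruction as in \cite{RLie,RNuc}. To remove the projections we twist the construction around a circle, an idea that goes back to Blackadar \cite{Bla}. As there are no traces to measure projections with, the proof that this works rests on a cohomological argument for Hilbert bundles of infinite rank.

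\section{Preliminaries}

By an ideal we mean a closed two-sided ideal. Representations of unital $C^*$-algebras are unital, inner products are linear in the second variable, and $\N=\{1,2,\ldots\}$. We write $\EU_m(A)$ for the set of maps on a unital $C^*$-algebra $A$ of the form
\[
\phi(h)=\sum_{i=1}^m a_i^*ha_i,\qquad\text{where }a_i\in A\text{ and }\sum_{i=1}^m a_i^*a_i=1.
\]
The algebra $A$ is \emph{weakly central} if distinct maximal ideals have distinct intersections with $Z(A)$. This is equivalent to the analogue of the Dixmier property for the maps in $\bigcup_m\EU_m(A)$ \cite{Mag}. It has the \emph{uniform Dixmier property} if for each $\epsilon>0$ there is $m$ such that, for every contraction in $A$, some convex combination of $m$ of its unitary conjugates lies within $\epsilon$ of $Z(A)$.

We shall use the following criterion.

\begin{theorem}[Theorem~4.4 of \cite{ART}]\label{thm:ART}
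Let $A$ be a unital $C^*$-algebra and $a\in A$. Then $0\in D_A(a)$ if and only if every tracial state vanishes on $a$ and $0\in W_{A/M}(a+M)$ for every maximal ideal $M$.
\end{theorem}

Next we recall some facts from \cite{Pim}. Let $C$ be a separable unital commutative $C^*$-algebra. Let $E$ be a full, countably generated Hilbert $C$-module with a faithful unital left action of $C$ by adjointable operators. The \emph{Toeplitz--Pimsner algebra} $\mathcal T_E$ is the $C^*$-algebra of operators on the Fock module $C\oplus E\oplus E^{\otimes 2}\oplus\cdots$ generated by $C$ and the creation operators $S_\eta$ ($\eta\in E$). The map $\eta\mapsto S_\eta$ is linear and satisfies
\begin{equation}\label{eq:toeplitz}
S_\eta^*S_\zeta=\langle\eta,\zeta\rangle,\qquad fS_\eta g=S_{f\eta g}\qquad(\eta,\zeta\in E,\ f,g\in C).
\end{equation}
The algebra $\mathcal T_E$ is universal for these relations \cite[Theorem~3.4]{Pim}. It is the closed linear span of $C$ and the monomials
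\begin{equation}\label{eq:monomial}
S_{\eta_1}\cdots S_{\eta_p}S_{\zeta_q}^*\cdots S_{\zeta_1}^*\qquad(p+q\geq 1).
\end{equation}
Compression to the summand $C$ of the Fock module is a conditional expectation $\Phi\colon\mathcal T_E\to C$ that vanishes on these monomials. If $a\neq 0$, then some matrix coefficient of $a$ on the Fock module is non-zero, so $\Phi(b^*ac)\neq 0$ for some $b,c\in\mathcal T_E$. Finally, $\mathcal T_E$ is nuclear \cite[Theorem~7.2]{Kat} and $KK$-equivalent to $C$ \cite[Theorem~4.4]{Pim}. In particular, it belongs to the UCT class.

For a compact Hausdorff space $X$, we denote by $H^*(X)$ its \v Cech cohomology with rational coefficients. Besides the basic properties of Chern classes, we need two standard facts (see \cite{Bre}).
\begin{itemize}
\item[(C1)] The cross product of non-zero classes $\beta_i\in H^*(X_i)$ is non-zero in $H^*(X_1\times\cdots\times X_m)$.
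\item[(C2)] If closed sets $Q_1,\ldots,Q_m$ cover $X$, and $\beta_i\in H^*(X)$ restricts to zero on $Q_i$ for each $i$, then $\beta_1\cdots\beta_m=0$.
\end{itemize}

\section{The algebra $A_n$}

Fix $n\in\N$ for the rest of the paper. A \emph{letter} is a pair $\ell=(j,k)\in\N\times\Z$, and $j$ is its \emph{type}. Let $\Wd$ be the set of finite words in these letters, including the empty word $\varnothing$, and let $\Wd^+=\Wd\setminus\{\varnothing\}$. Define
\[
I:=\Wd^+\times\N,\qquad X:=(S^2)^I.
\]
Let $\sigma(j,k)=(j,k+1)$. We let $\sigma$ act on words letter by letter, on $I$ by $\sigma(w,r)=(\sigma w,r)$, and on $X$ by $(\sigma x)_{\sigma i}=x_i$. Let
\[
\gamma(t,x):=(t+1,\sigma x),\qquad Y:=(\R\times X)/\gamma .
\]
The space $Y$ is compact and metrizable. We identify $C(Y)$ with the algebra of continuous $\gamma$-invariant functions on $\R\times X$.

To each type $j$ we shall attach a finite set $F_j\subseteq\Wd$, an integer $d_j\geq n$, and a point $(\theta_j,c_j)\in\R\times X$. For $\ell=(j,k)$ we then put
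\[
F_\ell:=\sigma^kF_j,\qquad d_\ell:=d_j,\qquad\theta_\ell:=\theta_j,\qquad c_\ell:=\sigma^kc_j.
\]
Call a set $U\subseteq\Wd$ \emph{saturated} if it contains $\varnothing$, contains all prefixes of its words, and contains $u\ell v$ whenever $u\ell\in U$ and $v\in F_\ell$. We require the following.
\begin{itemize}
\item[(D1)] Each $F_j$ is saturated and involves only letters of type less than $j$.
\item[(D2)] If $j$ is odd, then $F_j=\{\varnothing\}$ and $d_j=n$.
\item[(D3)] For every finite $F\subseteq\Wd$, every $d\in\N$ and every non-empty open $O\subseteq\R\times X$, there are infinitely many $j$ such that $F\subseteq F_j$, $d\leq d_j$ and $(\theta_j,c_j)\in O$.
\end{itemize}
Such data can be chosen by recursion on $j$. Suppose that (D1) holds for the types less than $j$, and let $F$ be a finite set of words in letters of these types. Then
\begin{equation}\label{eq:saturation}
\{\varnothing\}\cup\{u\ell v: u\ell\text{ is a prefix of a word in }F,\ v\in F_\ell\}
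\end{equation}
is a finite saturated set that contains $F$ and again involves only types less than $j$. List the triples $(F,d,O)$, with $O$ taken from a countable base, so that each occurs infinitely often. Assign to them an increasing sequence of even types $j$, each larger than the types occurring in the corresponding $F$. For such $j$, let $F_j$ be the set \eqref{eq:saturation}, let $d_j=\max(d,n)$, and pick $(\theta_j,c_j)\in O$. For every other $j$, let $F_j=\{\varnothing\}$ and $d_j=n$, and pick $(\theta_j,c_j)$ arbitrarily. Note that, by \eqref{eq:saturation}, every finite set of words lies in a finite saturated set.

We say that a letter $\ell$ \emph{erases} $(w,r)\in I$ if $w\in F_\ell$ and $r\leq d_\ell$. Define $\lambda_\ell\colon X\to X$ by
\[
(\lambda_\ell x)_{(w,r)}:=
\begin{cases}
(c_\ell)_{(w,r)}&\text{if $\ell$ erases $(w,r)$},\\
x_{(\ell w,r)}&\text{otherwise}.
\end{cases}
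\]
On $\R\times X$ we put $\lambda_\ell(t,x):=(t+\theta_\ell,\lambda_\ell x)$, so that $\lambda_{\sigma\ell}\circ\gamma=\gamma\circ\lambda_\ell$. For a word $u=\ell_1\cdots\ell_m$, let $\lambda_u:=\lambda_{\ell_m}\circ\cdots\circ\lambda_{\ell_1}$ and $\theta_u:=\theta_{\ell_1}+\cdots+\theta_{\ell_m}$. We say that $u$ erases $(w,r)$ if $u=u'\ell u''$ for some letter $\ell$ that erases $(u''w,r)$. In this case $(\lambda_ux)_{(w,r)}$ does not depend on $x$. Otherwise,
\begin{equation}\label{eq:noterased}
(\lambda_ux)_{(w,r)}=x_{(uw,r)}.
\end{equation}

Let $H\subseteq S^2\times\C^2$ be the Hopf line bundle, and let $H_i$ be its pullback to $X$ by the coordinate $i\in I$. Define Hermitian line bundles $L_w$ over $X$ by
\[
L_\varnothing:=X\times\C,\qquad
L_\ell:=\bigotimes_{v\in F_\ell}\bigotimes_{r=1}^{d_\ell}H_{(\ell v,r)},\qquad
L_{uw}:=L_u\otimes\lambda_u^*L_w .
\]
We write $L_w(x)$ for the fibre at $x$. There is a canonical identification $L_{\sigma\ell}(\sigma x)=L_\ell(x)$. Each $L_w$ is a finite tensor product of bundles $H_i$, possibly repeated, and constant lines. Let $I_w$ be the set of $i\in I$ for which $H_i$ occurs in this product.

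\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(i)] If $w=u\ell v$ with $v\in F_\ell$, then $(w,r)\in I_w$ for all $r\leq d_\ell$. In particular, $(w,r)\in I_w$ for all $w\in\Wd^+$ and $r\leq n$.
\item[(ii)] If $w$ begins with the letter $\ell$, then $\lambda_wx$ and $L_w(x)$ depend only on the coordinates $x_{(v,r)}$ for which $v$ begins with $\ell$.
\item[(iii)] Let $U$ be saturated and $u\in U$. Then $I_u\subseteq U\times\N$. If $u$ erases $(w,r)$, then $uw\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $u=\varnothing$, then $H_{(w,r)}$ is a factor of $L_\ell$, and so of $L_w$. By induction on the length of $u$, it suffices to show that $(w,r)\in I_w$ implies $(\ell'w,r)\in I_{\ell'w}$ for every letter $\ell'$. If $\ell'$ erases $(w,r)$, then $H_{(\ell'w,r)}$ is a factor of $L_{\ell'}$. If not, then $H_{(\ell'w,r)}=\lambda_{\ell'}^*H_{(w,r)}$ is a factor of $\lambda_{\ell'}^*L_w$. For the last assertion, take $v=\varnothing$.

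(ii) This holds for $w=\ell$ by definition. The general case follows from $\lambda_{\ell v}=\lambda_v\circ\lambda_\ell$ and $L_{\ell v}(x)=L_\ell(x)\otimes L_v(\lambda_\ell x)$.

(iii) Every element of $I_u$ has the form $(u'\ell v,r)$, where $u'\ell$ is a prefix of $u$ and $v\in F_\ell$. Such words $u'\ell v$ belong to $U$. If $u$ erases $(w,r)$, then $uw$ is also a word of this form.
\end{proof}

We can now define the correspondence. Let $E_0$ be the space of families $\eta=(\eta_\ell)$, indexed by the letters, with the following properties:
\begin{itemize}
\item $\eta_\ell$ is a continuous section of the pullback of $L_\ell$ to $\R\times X$;
\item $\eta_{\sigma\ell}\circ\gamma=\eta_\ell$ for all $\ell$;
\item each $\eta_{(j,0)}$ has compact support, and $\eta_{(j,0)}=0$ for all but finitely many $j$.
\end{itemize}
The sections $\eta_{(j,0)}$ determine $\eta$, and they can be prescribed freely subject to the last condition. We say that $\eta$ \emph{involves} the type $j$ if $\eta_{(j,0)}\neq0$. For $f,g\in C(Y)$ and $y\in\R\times X$, put
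\[
(f\eta g)_\ell(y):=f(\lambda_\ell y)\eta_\ell(y)g(y),\qquad
\langle\eta,\zeta\rangle(y):=\sum_\ell\langle\eta_\ell(y),\zeta_\ell(y)\rangle .
\]
The sum is locally finite and defines an element of $C(Y)$. Let $E$ be the completion of $E_0$. It is full and countably generated. The left action is faithful, since $\lambda_\ell$ is surjective when $\ell$ has odd type. Define
\[
A_n:=\mathcal T_E .
\]
We also fix a non-negative function $\rho\in C_c(\R)$ such that $\sum_{k\in\Z}\rho(t-k)^2=1$ for all $t$.

\begin{theorem}\label{thm:simple}
The $C^*$-algebra $A_n$ is simple, separable, unital and nuclear, and it belongs to the UCT class. Further, $M_{n+1}(A_n)$ is properly infinite. In particular, $A_n$ has no tracial states.
\end{theorem}

\begin{proof}
Only simplicity and proper infiniteness require a proof.

Let $J$ be a non-zero ideal. There is $b\in J$ with $\Phi(b)\neq0$, and $\Phi(b^*b)\geq|\Phi(b)|^2$. After rescaling $b^*b$, we get a positive $a\in J$ such that $\Phi(a)>2$ on a set $(t_0-2\delta,t_0+2\delta)\times O$. Here $\delta>0$, and $O\subseteq X$ is a non-empty open set defined by conditions on the coordinates in a finite set $F\times\{1,\ldots,d\}$. Choose $a_0$ with $\|a-a_0\|<1/2$ in the linear span of $C(Y)$ and the monomials \eqref{eq:monomial} with entries in $E_0$. These entries involve only finitely many types, all at most $j_0$, say. If $\eta\in E_0$ involves only types larger than $j_0$, then \eqref{eq:toeplitz} gives
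\begin{equation}\label{eq:compress}
S_\eta^*a_0S_\eta=S_\eta^*\Phi(a_0)S_\eta .
\end{equation}

Let $(s,x)\in\R\times X$. By (D3) there is $j>j_0$ with $F\subseteq F_j$, $d\leq d_j$, $c_j\in O$ and $|s+\theta_j-t_0|<\delta$. Then $\Phi(a)\circ\lambda_{(j,0)}>2$ on $(s-\delta,s+\delta)\times X$. Choose $\eta\in E_0$ involving only the type $j$, with $\eta_{(j,0)}$ supported in this set and non-zero at $(s,x)$. By equivariance,
\[
S_\eta^*\Phi(a)S_\eta=\langle\eta,\Phi(a)\eta\rangle\geq2\langle\eta,\eta\rangle .
\]
As $Y$ is compact, there are finitely many such vectors $\eta^1,\ldots,\eta^N$ for which $\sum_i\langle\eta^i,\eta^i\rangle$ is invertible. Multiplying them on the right by a function, we may assume that this sum is $1$. The map $\Psi:=\sum_iS_{\eta^i}^*(\,\cdot\,)S_{\eta^i}$ is then unital and completely positive, and $\Psi(\Phi(a))\geq2$. By \eqref{eq:compress}, $\|\Psi(a)-\Psi(\Phi(a))\|<1$. Thus $\Psi(a)\in J$ is invertible, and so $J=A_n$.

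Now let $j$ be odd. By (D2), $L_{(j,0)}$ is a tensor product of $n$ of the bundles $H_i$. The $r$-th factor has two sections $s_r,s_r'$ with no common zero. A product of non-zero polynomials is non-zero, so the $n+1$ coefficients of
\[
(s_1+Ts_1')\otimes\cdots\otimes(s_n+Ts_n'),
\]
regarded as a polynomial in $T$, are sections of $L_{(j,0)}$ with no common zero. Normalizing them, we obtain sections $\xi_0,\ldots,\xi_n$ with $\sum_i\|\xi_i(x)\|^2=1$ for all $x$. Let $\eta^{j,i}\in E_0$ involve only the type $j$, with $\eta^{j,i}_{(j,0)}(t,x)=\rho(t)\xi_i(x)$. Then $\sum_{i=0}^n\langle\eta^{j,i},\eta^{j,i}\rangle=1$. Hence the columns
\[
v_j:=(S_{\eta^{j,i}})_{i=0}^n\in M_{n+1,1}(A_n)\qquad(j\text{ odd})
\]
are isometries with pairwise orthogonal ranges. Arranging $2(n+1)$ of them in two square matrices, we get two isometries in $M_{n+1}(A_n)$ with orthogonal ranges.
\end{proof}

We end this section by describing the representations of $A_n$ used below. For $x\in X$, let
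\[
\F_x:=\bigoplus_{w\in\Wd}L_w(x),\qquad\Omega:=1\in L_\varnothing(x).
\]
Each $L_w$ is a subbundle of a trivial bundle, so the spaces $\F_x$ are subspaces of a fixed Hilbert space $\Hi$. Let $\F$ be the Hilbert $C(X)$-module of continuous maps $\xi\colon X\to\Hi$ with $\xi(x)\in\F_x$ for all $x$. By Dini's theorem, $\F$ is the direct sum of the modules of sections of the bundles $L_w$. An adjointable operator $T$ on $\F$ is given by operators $T_x$ on the fibres, and $(x,\xi)\mapsto T_x\xi$ is continuous on $\{(x,\xi)\in X\times\Hi:\xi\in\F_x\}$.

For $y=(t,x)\in\R\times X$ and $\xi\in L_w(x)$, put
\begin{equation}\label{eq:pi}
\pi_y(f)\xi:=f(\lambda_wy)\xi,\qquad
\pi_y(S_\eta)\xi:=\sum_\ell\xi\otimes\eta_\ell(\lambda_wy)\qquad(f\in C(Y),\ \eta\in E_0),
\end{equation}
where the $\ell$-th term lies in $L_{w\ell}(x)$. The adjoint of $\pi_y(S_\eta)$ annihilates $\Omega$ and sends $\xi\otimes\xi'\in L_{w\ell}(x)$ to $\langle\eta_\ell(\lambda_wy),\xi'\rangle\xi$. The relations \eqref{eq:toeplitz} follow at once, so $\pi_y$ extends to a representation of $A_n$ on $\F_x$. For fixed $t$, the operators \eqref{eq:pi} and their adjoints preserve continuous sections. We thus obtain a unital $*$-homomorphism $\pi^t=(\pi_{(t,x)})_{x\in X}$ from $A_n$ to the adjointable operators on $\F$. We use the same symbols for the matrix amplifications of $\pi_y$ and $\pi^t$.

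\begin{lemma}\label{lem:cont}
For each $a\in A_n$, the map $t\mapsto\pi^t(a)$ is norm-continuous.
\end{lemma}

\begin{proof}
It suffices to consider generators. Every $\lambda_w$ acts on the first variable by a translation. Hence
\begin{align*}
\|\pi^{t+s}(f)-\pi^t(f)\|&\leq\sup_{t',x}|f(t'+s,x)-f(t',x)|,\\
\|\pi^{t+s}(S_\eta)-\pi^t(S_\eta)\|^2&\leq\sup_{t',x}\sum_\ell\|\eta_\ell(t'+s,x)-\eta_\ell(t',x)\|^2 .
\end{align*}
By equivariance, both suprema can be taken over the compact set $[0,1]\times X$. For $|s|\leq1$ only finitely many letters then contribute. So both bounds tend to $0$ as $s\to0$.
\end{proof}

\section{Commutators and averaging in $A_n$}

\begin{theorem}\label{thm:eigen}
Let $a_1,\ldots,a_n\in A_n$. Then there is $x\in X$ such that $\Omega$ is an eigenvector of $\pi_{(0,x)}(a_i)$ for every $i$. In particular, if $a_1,\ldots,a_n$ are selfadjoint, then $C^*(1,a_1,\ldots,a_n)$ has a character.
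\end{theorem}

We derive this from the next lemma. Its first part is the Euler class computation of \cite[Proposition~3.2]{Ror}.

\begin{lemma}\label{lem:euler}
Let $m\in\N$ and $V\subseteq\Wd^+$. Suppose that $(v,r)\in I_v$ for all $v\in V$ and $r\leq m$.
\begin{itemize}
\item[(i)] If $V$ is finite, then $\prod_{v\in V}c_1(L_v)^m\neq0$ in $H^*(X)$.
\item[(ii)] Let $\xi_1,\ldots,\xi_m\in\F$ and $x^0\in X$. Then there is $x\in X$ that agrees with $x^0$ outside $V\times\{1,\ldots,m\}$ and satisfies $\xi_i(x)\perp L_v(x)$ for all $i$ and all $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=V\times\{1,\ldots,m\}$, and let $X'\cong(S^2)^K$ be the set of points that agree with $x^0$ outside $K$. Suppose first that $V$ is finite. The ring $H^*(X')$ is generated by the classes $e_i=c_1(H_i)$ ($i\in K$). They satisfy $e_i^2=0$ and $\prod_{i\in K}e_i\neq0$. On $X'$, the class $c_1(L_v)$ is a linear combination of the $e_i$ with non-negative coefficients, and the coefficients of $e_{(v,1)},\ldots,e_{(v,m)}$ are positive. Hence $\prod_{v\in V}c_1(L_v)^m$ restricts to a positive multiple of $\prod_{i\in K}e_i$. This proves (i). It also shows that $\bigoplus_{v\in V}L_v^{\oplus m}$ has non-zero Euler class on $X'$. The section formed by the components of $\xi_1,\ldots,\xi_m$ must therefore vanish somewhere on $X'$, which is (ii).

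If $V$ is infinite, the closed sets $\{x\in X':\xi_i(x)\perp L_v(x)\text{ for all }i\}$ ($v\in V$) have the finite intersection property by the finite case. So (ii) follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
By Lemma \ref{lem:words} (i), we may apply Lemma \ref{lem:euler} (ii) with $m=n$, $V=\Wd^+$ and $\xi_i=\pi^0(a_i)\Omega$. At the resulting point $x$, each $\pi_{(0,x)}(a_i)\Omega$ belongs to $\C\Omega$. If the $a_i$ are selfadjoint, then $\C\Omega$ is invariant under the $C^*$-algebra they generate, and this gives a character.
\end{proof}

The next corollary, with $n=2$ and $m=1$, answers \cite[Problem~3.14]{AGR}.

\begin{corollary}\label{cor:comm}
Let $2m\leq n$, and let $c\in A_n$ be a sum of $m$ commutators. Then $c$ is not invertible. Hence $0\in W_{A_n}(c)$, $0\in D_{A_n}(c)$ and $\|1-c\|\geq1$.
\end{corollary}

\begin{proof}
Write $c=\sum_{i=1}^m[a_i,b_i]$. A common eigenvector of all the $a_i$ and $b_i$ is annihilated by $c$. Thus $0\in\spec(c)\subseteq W_{A_n}(c)$, and $\|1-c\|\geq 1$. Since $A_n$ is simple and has no tracial states, Theorem \ref{thm:ART} gives $0\in D_{A_n}(c)$.
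\end{proof}

The same proof applies to the values of any polynomial in $n$ non-commuting variables that vanishes on $\C^n$.

In \cite[Example~3.13]{AGR}, a commutator that cannot be averaged to the centre is found in an algebra of matrix-valued functions over the Calkin algebra. If the Calkin algebra is replaced by $A_8$, no such commutator exists.

\begin{example}
Let $B$ be the $C^*$-algebra of continuous functions $f\colon[0,1]\to M_2(A_8)$ such that $f(1)$ is diagonal. It has no tracial states, and its simple quotients are isomorphic to $M_2(A_8)$ or to $A_8$. Let $a,b\in M_2(A_8)$. Theorem \ref{thm:eigen}, applied to their eight entries, gives a representation in which $\C^2\otimes\Omega$ is invariant under $a$ and $b$. The normalized trace of the compression to this subspace is then a state that vanishes on $[a,b]$. Combining this with Corollary \ref{cor:comm} and Theorem \ref{thm:ART}, we see that $0\in D_B(c)$ for every commutator $c\in B$. So all commutators are Dixmier elements.

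On the other hand, $Z(B)$ consists of the scalar-valued functions. Every element in the Dixmier set of the constant function $\mathrm{diag}(1,0)$ takes the value $\mathrm{diag}(1,0)$ at $1$. Hence this function is not a Dixmier element, although it is a finite sum of commutators by \cite[Theorem~1]{Pop}.
\end{example}

Being simple and without tracial states, $A_n$ has the Dixmier property \cite{HZ}. We now show that averaging with a fixed number of terms may fail to shrink the spectrum at all.

\begin{theorem}\label{thm:slow}
For each $m\in\N$ there is a positive contraction $h_m\in A_n$ such that
\[
\sum_{i=1}^m b_i(h_m-\mu1)a_i
\]
is non-invertible for all $\mu\in[0,1]$ and all $a_i,b_i\in A_n$. In particular, $\spec(\phi(h_m))=[0,1]$ for every $\phi\in\EU_m(A_n)$.
\end{theorem}

\begin{proof}
Fix a letter $\ell_0$ and a continuous surjection $g\colon S^2\to[0,1]$. The function
\[
h_m(t,x):=\sum_{k\in\Z}\rho(t-k)^2\,g\big(x_{(\sigma^k\ell_0,\,m+1)}\big)
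\]
is $\gamma$-invariant, so it is a positive contraction in $C(Y)\subseteq A_n$.

Let $V$ be the set of words that erase $(\sigma^k\ell_0,m+1)$ for some $k$. If $v\in V$, then $v=u'\ell u''$, where $u''(\sigma^k\ell_0)\in F_\ell$ and $d_\ell\geq m+1$. Since $F_\ell$ contains the prefixes of its words, $u''\in F_\ell$. So $(v,r)\in I_v$ for all $r\leq m$, by Lemma \ref{lem:words} (i).

Write $\mu=g(s)$, and let $x^0\in X$ have all its coordinates equal to $s$. By Lemma \ref{lem:euler} (ii), there is $x\in X$ with $x_{(w,m+1)}=s$ for all $w\in\Wd^+$ such that, for $y=(0,x)$,
\[
\pi_y(a_i)\Omega\in\bigoplus_{v\notin V}L_v(x)\qquad(i=1,\ldots,m).
\]
By \eqref{eq:noterased}, $h_m(\lambda_vy)=\mu$ for all $v\notin V$. Hence $\pi_y((h_m-\mu1)a_i)\Omega=0$ for every $i$, which proves the first assertion. The second follows by taking $b_i=a_i^*$.
\end{proof}

\begin{corollary}
The algebra $A_n$ does not have the uniform Dixmier property. For every free ultrafilter $\omega$ on $\N$, the ultrapower $(A_n)_\omega$ has trivial centre and at least continuum many maximal ideals. In particular, it is not weakly central.
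\end{corollary}

\begin{proof}
For $\phi\in\EU_m(A_n)$, the distance from $\phi(h_m)$ to $Z(A_n)=\C1$ is $1/2$. This gives the first assertion.

Let $h\in(A_n)_\omega$ be represented by the sequence $(h_m)_m$, and let $\mu\in[0,1]$. An equation $\sum_{i=1}^Nb_i(h-\mu1)a_i=1$ in $(A_n)_\omega$ would make the corresponding sum in $A_n$ invertible for some $m\geq N$, contrary to Theorem \ref{thm:slow}. Thus $h-\mu1$ lies in a maximal ideal, and different values of $\mu$ give different maximal ideals.

If $(z_m)_m$ represents a central element, then the norms of the inner derivations $[z_m,\,\cdot\,]$ tend to $0$ along $\omega$. In a primitive unital $C^*$-algebra this norm is twice the distance from $z_m$ to $\C1$ \cite{Sta}. So the centre of $(A_n)_\omega$ is trivial.
\end{proof}

The proof of Theorem \ref{thm:slow} depends on the particular form of $A_n$, and it leaves the following question open.

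\begin{problem}
Must a simple unital $C^*$-algebra with the uniform Dixmier property be either stably finite or purely infinite?
\end{problem}

\section{Projections in $A_n$}

\begin{theorem}\label{thm:proj}
The algebra $M_n(A_n)$ does not contain $n+1$ pairwise orthogonal non-zero projections. In particular, the only projections in $A_n$ are $0$ and $1$.
\end{theorem}

We prepare for the proof with three lemmas. The first shows that, among any $n+1$ orthogonal projections on $\F^n$, one behaves like a vector bundle with non-zero Euler class. The second shows that external direct sums of such projections have no nowhere vanishing sections. The third relates $\pi^t$, for large $t$, to an external direct sum.

Let $\Sigma\to X$ be a continuous map from a compact Hausdorff space. We call it a \emph{cohomological cover} if, for every continuous map $X'\to X$ from a compact Hausdorff space, the projection from the fibre product induces an injection
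\[
H^*(X')\longrightarrow H^*(X'\times_X\Sigma).
\]
For an adjointable projection $P$ on $\F^n$, put
\[
R(P):=\{(x,\xi)\in X\times\Hi^n:\xi\in P_x\F_x^n,\ \xi\neq0\}.
\]
We say that $P$ is \emph{obstructed} if there is no compact set $\Sigma\subseteq R(P)$ whose projection to $X$ is a cohomological cover. If $P$ and $P'$ are unitarily equivalent, then $R(P)$ and $R(P')$ are homeomorphic over $X$. So being obstructed is invariant under unitary equivalence.

\begin{lemma}\label{lem:one}
If $P_0,\ldots,P_n$ are pairwise orthogonal adjointable projections on $\F^n$, then at least one of them is obstructed.
\end{lemma}

\begin{proof}
Suppose not, and choose compact cohomological covers $\Sigma_i\subseteq R(P_i)$. Let
\[
\nu\colon\Sigma:=\Sigma_0\times_X\cdots\times_X\Sigma_n\to X
\]
be their fibre product. Applying the definition $n+1$ times, we see that $\nu^*$ is injective on $H^*(X)$.

The second coordinates of the $\Sigma_i$ give continuous maps $\xi_0,\ldots,\xi_n\colon\Sigma\to\Hi^n$. Their values at each $s\in\Sigma$ are pairwise orthogonal non-zero vectors in $\F_{\nu(s)}^n$. As $\Sigma$ is compact, these maps are uniform limits of their truncations to finite sets of words. Hence there is a finite set $V\subseteq\Wd^+$ such that their components in the vector bundle
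\[
G:=\nu^*\Big(L_\varnothing^{\oplus n}\oplus\bigoplus_{v\in V}L_v^{\oplus n}\Big)
\]
are linearly independent at every point. Thus $G$ is the sum of a trivial bundle of rank $n+1$ and a bundle of rank $n|V|-1$. It follows that
\[
0=c_{n|V|}(G)=\nu^*\Big(\prod_{v\in V}c_1(L_v)^n\Big).
\]
By Lemmas \ref{lem:words} (i) and \ref{lem:euler} (i), this contradicts the injectivity of $\nu^*$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $P_1,\ldots,P_m$ be obstructed projections on $\F^n$. Let $\zeta_1,\ldots,\zeta_m\colon X^m\to\Hi^n$ be continuous maps such that $\zeta_i(\mathbf x)\in(P_i)_{x^i}\F_{x^i}^n$ for all $i$ and all $\mathbf x=(x^1,\ldots,x^m)$. Then $\zeta_1,\ldots,\zeta_m$ have a common zero.
\end{lemma}

\begin{proof}
Suppose not. Then, for some $\delta>0$, the closed sets $Q_i:=\{\mathbf x:\|\zeta_i(\mathbf x)\|\geq\delta\}$ cover $X^m$. The set
\[
\Sigma_i:=\{(x^i,\zeta_i(\mathbf x)):\mathbf x\in Q_i\}
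\]
is a compact subset of $R(P_i)$, so it is not a cohomological cover. Hence there are a compact Hausdorff space $X_i$, a continuous map $g_i\colon X_i\to X$ and a non-zero class $\beta_i\in H^*(X_i)$ whose pullback to $X_i\times_X\Sigma_i$ is zero.

Let $X':=X_1\times\cdots\times X_m$ and $g:=g_1\times\cdots\times g_m\colon X'\to X^m$. The closed sets $Q_i':=g^{-1}(Q_i)$ cover $X'$. On $Q_i'$, the projection $\mathrm{pr}_i\colon X'\to X_i$ factors through $X_i\times_X\Sigma_i$, by means of the map
\[
\mathbf s=(s_1,\ldots,s_m)\mapsto\big(s_i,\ (g_i(s_i),\zeta_i(g(\mathbf s)))\big).
\]
So $\mathrm{pr}_i^*\beta_i$ restricts to zero on $Q_i'$. By (C2), the product of the classes $\mathrm{pr}_i^*\beta_i$ is zero. This contradicts (C1).
\end{proof}

Fix $x^0\in X$. For a finite saturated set $U\subseteq\Wd$, define
\[
X_U:=\{x\in X:x_{(u,r)}=x^0_{(u,r)}\text{ for all }u\in U\setminus\{\varnothing\}\text{ and }r\in\N\}.
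\]
Every neighbourhood of $x^0$ contains a set of this form.

\begin{lemma}\label{lem:split}
Let $U$ be a finite saturated set. There are a continuous map $\psi\colon X^U\to X_U$ and linear isometries
\[
J_{\mathbf x}\colon\F_{\psi(\mathbf x)}\to\bigoplus_{u\in U}\F_{x^u}\qquad(\mathbf x=(x^u)_{u\in U}\in X^U)
\]
with the following properties.
\begin{itemize}
\item[(i)] For each $\xi\in\F$, the map $\mathbf x\mapsto J_{\mathbf x}\,\xi(\psi(\mathbf x))$ is continuous.
\item[(ii)] For each $a\in A_n$,
\[
\lim_{t\to\infty}\ \sup_{\mathbf x}\Big\|J_{\mathbf x}\,\pi_{(t,\psi(\mathbf x))}(a)-\Big(\bigoplus_{u\in U}\pi_{(t+\theta_u,\,x^u)}(a)\Big)J_{\mathbf x}\Big\|=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in U$, let $\Wd_u^+$ be the set of non-empty words whose first letter $\ell$ satisfies $u\ell\notin U$, and let $\Wd_u=\Wd_u^+\cup\{\varnothing\}$. Every word is uniquely of the form $uw$ with $u\in U$ and $w\in\Wd_u$; here $u$ is its longest prefix in $U$. Define $x=\psi(\mathbf x)\in X_U$ by
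\[
x_{(uw,r)}:=x^u_{(w,r)}\qquad(u\in U,\ w\in\Wd_u^+,\ r\in\N).
\]
By Lemma \ref{lem:words} (iii) and \eqref{eq:noterased},
\begin{equation}\label{eq:agree}
(\lambda_ux)_{(w,r)}=x^u_{(w,r)}\qquad(w\in\Wd_u^+,\ r\in\N).
\end{equation}
Lemma \ref{lem:words} (ii) now gives
\begin{equation}\label{eq:agree2}
\lambda_{uw}(t,x)=\lambda_w(t+\theta_u,x^u),\qquad L_w(\lambda_ux)=L_w(x^u)\qquad(w\in\Wd_u^+).
\end{equation}
Moreover, $L_u(x)=L_u(x^0)$ by Lemma \ref{lem:words} (iii). Fix a unit vector $e_u$ in this line. Then $L_{uw}(x)=e_u\otimes L_w(x^u)$ for all $w\in\Wd_u$. Let $J_{\mathbf x}$ send $e_u\otimes\xi\in L_{uw}(x)$ to the vector $\xi$ in the summand $\F_{x^u}$. This defines an isometry. Property (i) is clear for sections supported on finitely many words, and it follows in general by density.

The elements $a$ that satisfy (ii) form a closed subalgebra of $A_n$. It is therefore enough to treat $f$, $S_\eta$ and $S_\eta^*$, for $f$ and $\eta$ in dense subsets of $C(Y)$ and $E$. We take $f=\sum_{k\in\Z}f_0\circ\gamma^{-k}$ with $f_0\in C_c(\R\times X)$, and $\eta\in E_0$, where $f_0$ and the sections $\eta_{(j,0)}$ depend only on $t$ and finitely many coordinates of $X$. These are dense by the Stone--Weierstrass theorem. (An arbitrary $f\in C(Y)$ is obtained from $f_0=\rho^2f$.)

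Let $\Delta$ be the finite set of letters that occur in $U$. At time $s$, only the translates by $\gamma^{-k}$ with $k$ within a bounded distance of $s$ contribute to $f$ and to $\eta$. Hence, for all sufficiently large $s$:
\begin{itemize}
\item[(a)] $\eta_\ell(s,\cdot)=0$ for all $\ell\in\Delta$;
\item[(b)] $f(s,\cdot)$ and all the $\eta_\ell(s,\cdot)$ depend only on coordinates $(w,r)$ for which the first letter of $w$ is not in $\Delta$.
\end{itemize}
Let $t$ be so large that (a) and (b) hold at $s=t+\theta_u$ for every $u\in U$. The words $w$ in (b) belong to every $\Wd_u^+$. Thus, for all $u\in U$, all $w\in\Wd_u$ and all letters $\ell$,
\[
f(\lambda_{uw}(t,x))=f(\lambda_w(t+\theta_u,x^u)),\qquad
\eta_\ell(\lambda_{uw}(t,x))=\eta_\ell(\lambda_w(t+\theta_u,x^u)).
\]
Indeed, this follows from \eqref{eq:agree2} if $w\neq\varnothing$, and from (a), (b) and \eqref{eq:agree} if $w=\varnothing$. If $w\ell\notin\Wd_u$, then $w=\varnothing$ and $\ell\in\Delta$, so both vectors in the second equation are zero. Comparing with \eqref{eq:pi}, we see that the operator in (ii) is exactly zero for $a=f$ and for $a=S_\eta$. For $a=S_\eta^*$, the same identities show that it vanishes on $L_{uw}(x)$ whenever $w\in\Wd_u^+$.

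It remains to consider $a=S_\eta^*$ on $L_u(x)$, for $u\in U$. The second term in (ii) is zero there, since $J_{\mathbf x}e_u$ is a vacuum vector. The first term is clearly zero if $u=\varnothing$. If $u=u'\ell$, then $u'\in U$ and $\ell\in\Delta$, so $\eta_\ell(\lambda_{u'}(t,x))=0$ by (a), and the first term is again zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Suppose that $M_n(A_n)$ contains $n+1$ pairwise orthogonal non-zero projections. By Lemma \ref{lem:one}, $\pi^0(p)$ is obstructed for one of them, say $p$. By Lemma \ref{lem:cont}, the projections $\pi^t(p)$ ($t\in\R$) form a norm-continuous path. So there are unitaries $v_t$ on $\F^n$ with $\pi^t(p)=v_t\pi^0(p)v_t^*$. In particular, every $\pi^t(p)$ is obstructed.

Since $A_n$ is simple, $\pi_{(0,x^0)}(p)\neq0$. Hence there is $\xi\in\pi^0(p)\F^n$ with $\xi(x^0)\neq0$. Choose a finite saturated set $U$ such that $\xi$ has no zero on $X_U$, and let $\psi$ and $J_{\mathbf x}$ be given by Lemma \ref{lem:split}. We let $J_{\mathbf x}$ act entrywise on $\F_{\psi(\mathbf x)}^n$. Applying part (ii) of that lemma to the entries of $p$, we find $t$ such that
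\begin{equation}\label{eq:close}
\Big\|J_{\mathbf x}\,\pi_{(t,\psi(\mathbf x))}(p)-\Big(\bigoplus_{u\in U}\pi_{(t+\theta_u,\,x^u)}(p)\Big)J_{\mathbf x}\Big\|<1\qquad(\mathbf x\in X^U).
\end{equation}
The section $\xi':=v_t\xi$ is fixed by $\pi^t(p)$ and has no zero on $X_U$. Define continuous maps $\zeta_u\colon X^U\to\Hi^n$ by
\[
(\zeta_u(\mathbf x))_{u\in U}:=\Big(\bigoplus_{u\in U}\pi_{(t+\theta_u,\,x^u)}(p)\Big)J_{\mathbf x}\,\xi'(\psi(\mathbf x)).
\]
By \eqref{eq:close}, the distance from this vector to $J_{\mathbf x}\,\xi'(\psi(\mathbf x))$ is less than the norm of the latter. So the maps $\zeta_u$ have no common zero. This contradicts Lemma \ref{lem:sum}, applied to the obstructed projections $\pi^{t+\theta_u}(p)$ ($u\in U$).

Finally, suppose that $q\in A_n$ is a projection other than $0$ and $1$. Placing $q$ or $1-q$ in one diagonal entry at a time gives $2n\geq n+1$ pairwise orthogonal non-zero projections in $M_n(A_n)$, which we have just shown to be impossible.
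\end{proof}

Taking $n=1$ in Theorems \ref{thm:simple} and \ref{thm:proj}, we obtain the following.

\begin{corollary}
There is a simple, separable, unital, nuclear $C^*$-algebra in the UCT class whose unit is properly infinite and is the sum of two equivalent minimal projections.
\end{corollary}

\begin{proof}
Take $M_2(A_1)$ and its two diagonal matrix units.
\end{proof}

\end{document}
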